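# Stable equilibrium tori with arbitrary angular momentum orbiting Reissner-Nordström naked singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** When its charge $Q$ exceeds its mass $M$, the Reissner-Nordström metric describes a naked singularity surrounded by a zero-gravity sphere. Fluid tori in this space-time have been constructed for uniform angular momentum. We treat an arbitrary bounded distribution of angular momentum, for every $Q/M>1$ and every adiabatic index $4/3\le\Gamma\le2$. For each rest mass and each such distribution there is exactly one configuration of least energy. It is a bounded figure of equilibrium, and it is nonlinearly stable against axisymmetric perturbations, including those that form shocks. For $Q/M\ge\sqrt5/2$, and for no smaller charge, these configurations include all connected, equatorially symmetric equilibria obeying Rayleigh's criterion. More than half of their rest mass lies outside the zero-gravity sphere, and this fraction is optimal. We also classify the rigidly rotating figures, which can have a cusp at every $Q/M>1$.

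## Introduction

For $Q>M$ the Reissner-Nordström (RN) space-time has no horizon. Gravity changes sign on the zero-gravity sphere, of radius $r_0=Q^2/M$, and is repulsive inside it (Pugliese et al. 2011). A non-rotating fluid can float there as a shell (Vieira and Kluźniak 2023). In simulations, accreting fluid collects in a torus close to this sphere (Kluźniak and Krajewski 2024; Čemeljić et al. 2025).

Mishra and Kluźniak (2023) constructed tori with uniform angular momentum for two values of $Q/M$. They concluded that some part of any figure of equilibrium lies outside $r_0$. Related tori were given by Kučáková et al. (2011) and Stuchlík et al. (2015). The uniform case was developed further by Mishra et al. (2024). As summarized by Krajewski and Kluźniak (2025), cusps occur only for $Q/M<\sqrt5/2$, and at larger charge the tori are regarded as stable because they have no cusp.

Accreted fluid seldom has uniform angular momentum. Euler's equation can be integrated for any chosen rotation law (Abramowicz et al. 1978), and a local stability criterion is known (Seguin 1975). An axisymmetric flow, however, does not conserve its rotation law. It conserves the amount of mass carrying each value of angular momentum. Here we show that these conserved data select a unique equilibrium of least energy, and that this equilibrium is stable at finite amplitude. To our knowledge neither statement has been proved before for RN tori, even with uniform angular momentum.

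The methods have Newtonian precedents. Auchmuty and Beals (1971) constructed rotating stars as energy minimizers, and Luo and Smoller (2009) studied their stability with a relative energy; see also Chen and Yuan (2026). Shutts et al. (1988) and Cullen and Sedjro (2014) described balanced vortices by convex potentials. Our variation of a dual functional follows Gangbo (1994).

We use geometrized units and take $Q>M>0$. The fluid is neutral and, as in the earlier work on RN tori, its self-gravity is neglected.

## Geodesic and fluid motion in RN space time

The metric is

$$ds^2=-f\,dt^2+f^{-1}dr^2+r^2(d\theta^2+\sin^2\theta\,d\phi^2),$$

with

$$f=1-\frac{2M}{r}+\frac{Q^2}{r^2}=f_0+Q^2\Big(\frac1r-\frac1{r_0}\Big)^2,\qquad f_0=1-\frac{M^2}{Q^2}>0. \tag{1}$$

Circular geodesics have angular momentum given by

$$L^2(r)=\frac{r^3f'}{2f-rf'} . \tag{2}$$

The denominator is positive everywhere if $Q^2>9M^2/8$. If $Q^2\ge5M^2/4$, then $L$ increases monotonically from $L(r_0)=0$ (Pugliese et al. 2011).

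Consider an ideal gas with rest-mass density $n$, pressure $p=Kn^\Gamma$, energy density $\rho=n+kp$ and specific enthalpy $h=(\rho+p)/n$. The index $k=1/(\Gamma-1)$ lies in $[1,3]$, and $K$ measures the entropy. We regard the pressure as a function of $z=h^2$:

$$P_K(z)=\frac{(\sqrt z-1)^{k+1}}{(k+1)^{k+1}K^k}\quad(z\ge1),\qquad P_K(z)=0\quad(z\le1).$$

Its derivatives for $h>1$ are

$$\sigma\equiv P_K'=\frac{n}{2h},\qquad P_K''=\frac{(h-1)^{k-1}[(k-1)h+1]}{4h^3[(k+1)K]^k}. \tag{3}$$

Thus $P_K$ is convex and continuously differentiable on the whole real line. The equilibria will have uniform $K=K_0$, and we write $P=P_{K_0}$. Since $1\le k\le3$,

$$0\le P''\le C\equiv\frac{k}{4[(k+1)K_0]^k},\qquad P_K\le P\quad\text{for }K\ge K_0. \tag{4}$$

For an arbitrary four-velocity define

$$e=-hu_t,\qquad j=hu_\phi,\qquad w^2=h^2\Big(fu_r^2+\frac{u_\theta^2}{r^2}\Big),\qquad y=\frac{f}{r^2\sin^2\theta}.$$

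The usual specific angular momentum is $l=j/e$, and $w$ measures meridional motion. The surfaces of constant $y$ are the von Zeipel cylinders. Each has zero volume, as does the axis. The normalization $u^\mu u_\mu=-1$ reads

$$e^2=fh^2+j^2y+fw^2. \tag{5}$$

With $dV=r^2\sin\theta\,dr\,d\theta\,d\phi$, the rest-mass element and the total energy are

$$dm=nu^t\,dV=\frac{2\sigma e}{f}\,dV,\qquad \mathcal E=-\int T^t{}_t\,dV=\int\Big(\frac{2\sigma e^2}{f}-p\Big)dV. \tag{6}$$

A *state* is any instantaneous configuration with finite mass, finite energy and $K\ge K_0$. Its *angular momentum distribution* $\nu$ is the measure that assigns to a set $S$ the rest mass having $j^2\in S$.

In an axisymmetric flow, $\nabla_\mu(nu^\mu)=\nabla_\mu(nju^\mu)=0$, so each fluid element keeps its $j$. The corresponding jump conditions show that it also keeps $j$ on crossing a shock, where $K$ can only increase. We therefore call a flow *admissible* if $\nu$ is constant in time, $\mathcal E$ does not increase, and $K\ge K_0$.

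For stationary, axisymmetric, circular motion of an isentropic fluid, Euler's equation is $d\ln h=-\tfrac12u_\mu u_\nu\,dg^{\mu\nu}$. This is $d(h^2)=e^2d(1/f)-j^2d(y/f)$, and Eq. (5) reduces it to

$$d(fh^2)=-j^2\,dy. \tag{7}$$

The same equation holds for any barotrope, with $\ln h=\int_0^p dp/(\rho+p)$.

A *figure of equilibrium* is a solution of Eq. (7) in a bounded region away from the singularity, with $h>1$ inside and $h\to1$ at the surface. We call it *regular* if, inside the fluid and off the axis, $h$ is continuously differentiable and $j$ is continuous and bounded. We take $j\ge0$ in equilibrium.

## Toroidal perfect fluid configurations

### Energy and stability

Call $\Phi(y)$, $y>0$, a *profile* if it is convex and non-increasing, has bounded slope, and satisfies $\Phi(0^+)<1$. Each profile gives a solution of Eq. (7):

$$\bar h^2=\max\Big(1,\frac{\Phi(y)}{f}\Big),\qquad \bar\jmath^{\,2}=-\Phi'(y),\qquad K=K_0. \tag{8}$$

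The fluid fills the whole region $\Phi(y)>f$. This region lies in the compact shell $f\le\Phi(0^+)$. If $\bar\jmath$ is bounded away from zero, the region avoids the axis. A kink in $\Phi$ is a tangential discontinuity, across which the pressure is continuous and no fluid passes.

The linear profile $\Phi=e_0^2(1-l_0^2y)$ has uniform $l=l_0$. It gives $\bar h=e_0\exp(-W)$ in the fluid, where $W$ is the potential of Mishra and Kluźniak (2023). These are their tori, with all of the region $W<\ln e_0$ filled.

We now compare an arbitrary state with the equilibrium (8). Using the local value of $j$ in that state, put

$$\hat e=\sqrt{f\bar h^2+j^2y},\qquad G(j)=\inf_{r,\theta}\sqrt{f\bar h^2+j^2y}. \tag{9}$$

Then $\sqrt{f_0}\le G\le1$, where the upper bound follows by letting $r\to\infty$ on the equator. As a function of $j^2$, $G^2$ is an infimum of non-decreasing affine functions. It is therefore concave, non-decreasing and upper semicontinuous, and hence continuous on $[0,\infty)$.

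Equation (5) gives

$$2e^2-2e\hat e=(e-\hat e)^2+fw^2+f(h^2-\bar h^2).$$

Multiplying by $\sigma/f$, integrating, and using Eq. (6), we obtain the exact identity

$$\begin{aligned}\mathcal D&\equiv\mathcal E-\int G(j)\,dm+\int P(\bar h^2)\,dV\\&=\int\Big[\beta+\sigma w^2+\frac{\sigma}{f}(e-\hat e)^2\Big]dV+\int(\hat e-G)\,dm,\end{aligned} \tag{10}$$

where

$$\beta=\big[P(\bar h^2)-P_K(\bar h^2)\big]+\big[P_K(\bar h^2)-p-\sigma(\bar h^2-h^2)\big]. \tag{11}$$

The first bracket is non-negative by Eq. (4), and the second by the convexity of $P_K$. This includes vacuum, where $h=1$ and $\sigma=p=0$. Every term in the second line of Eq. (10) is thus non-negative.

The term $\beta$ controls the density. For every real $z$, Eq. (4) gives

$$p+\sigma(z-h^2)\le P_K(z)\le P(z)\le P(\bar h^2)+\bar\sigma(z-\bar h^2)+\tfrac12C(z-\bar h^2)^2,$$

where $\bar\sigma=P'(\bar h^2)$. Choosing $z=\bar h^2+(\sigma-\bar\sigma)/C$ yields

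$$\beta\ge\frac{(\sigma-\bar\sigma)^2}{2C}. \tag{12}$$

The equilibrium itself has $\mathcal D=0$. To see this, take one of its fluid elements, with values $y$ and $\bar\jmath$, and any other point of space, marked by a subscript 1. The convexity of $\Phi$ gives

$$f_1\bar h_1^2+\bar\jmath^{\,2}y_1\ge\Phi(y_1)+\bar\jmath^{\,2}y_1\ge\Phi(y)+\bar\jmath^{\,2}y=\bar e^2 .$$

Hence $G(\bar\jmath)=\hat e=\bar e$, and every term in the second line of Eq. (10) vanishes. For a general state it follows that

$$\mathcal D=\mathcal E-\bar{\mathcal E}-\int G\,d(\nu-\bar\nu). \tag{13}$$

Conversely, suppose $\mathcal D=0$. Almost everywhere, Eq. (12) gives $\sigma=\bar\sigma$, so the fluid occupies the same region as in the equilibrium. There $w=0$, and the first bracket of Eq. (11) forces $K=K_0$, whence $h=\bar h$.

It remains to identify $j$. The condition $\hat e=G(j)$ says that each element sits at a minimum of $\Phi(y)+j^2y$ for its own $j$. Off the equator $\partial_\theta y\ne0$, so $j^2=-\Phi'(y)$ almost everywhere. We have proved the following.

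**Result 1.** *Every equilibrium (8) is the unique state of least energy among the states with $j\ge0$ and the same distribution $\nu$. Along any admissible flow, for as long as it exists,*

$$\int\Big[\frac{1}{8C}\Big(\frac nh-\frac{\bar n}{\bar h}\Big)^2+\frac{nw^2}{2h}\Big]dV+\int(\hat e-G)\,dm\ \le\ \mathcal D(t=0). \tag{14}$$

This is nonlinear stability. The three terms measure the change in $n/h$, the meridional motion, and the displacement of fluid from the cylinder that matches its angular momentum. Since $G$ is bounded and continuous, Eq. (13) shows that $\mathcal D(0)\to0$ when the initial energy tends to $\bar{\mathcal E}$ and $\nu$ tends weakly to $\bar\nu$.

The perturbation may change the mass and the angular momentum, and the perturbed fluid need not remain in any bounded region. Perturbations that lower $K$ slightly are covered by using the same profile with a slightly smaller $K_0$, which only rescales $\bar n$.

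### Prescribed distribution of angular momentum

Let $\nu$ be any finite, non-zero, positive measure with compact support $A\subset[0,\infty)$. We look for a profile that realizes it. For a bounded Borel function $g\ge0$ on $A$, define

$$\Phi_g(y)=\sup_{a\in A}\,[g(a)-ay],\qquad I[g]=\int\sqrt g\,d\nu-\int P\Big(\frac{\Phi_g}{f}\Big)dV. \tag{15}$$

We maximize $I$. At the maximum, $g(a)$ will be the value of $e^2$ for the fluid with $j^2=a$.

*A maximum exists.* If $g(a)>1$ for some $a$, then $\Phi_g/f$ stays above a constant larger than unity for large $r$ and $\sin\theta\ge1/2$. In that case $I=-\infty$. We may therefore assume $g\le1$, so that $0=I[0]\le\sup I\le\nu(A)$.

Replace $g$ by

$$\tilde g(a)=\inf_{r,\theta}\,[\max(f,\Phi_g)+ay].$$

Then $\tilde g\ge g$ on $A$, and $\Phi_g\le\Phi_{\tilde g}\le\max(f,\Phi_g)$. The pressure integral is unchanged, so $I[\tilde g]\ge I[g]$. Like $G^2$ above, $\tilde g$ is continuous and non-decreasing, with values in $[f_0,1]$.

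By Helly's selection theorem, a maximizing sequence $g_i$ of such functions has a subsequence converging pointwise to some $g$. Along it, $\Phi_g\le\liminf\Phi_{g_i}$. Dominated convergence in the first integral and Fatou's lemma in the second show that $g$ maximizes $I$. Replacing $g$ by $\tilde g$ once more, we obtain a continuous maximizer with $f_0\le g\le1$.

*The configuration is bounded.* Divide the inequality $I[g-\tau]\le I[g]$ by $\tau$ and let $\tau\to0^+$. Since $\Phi_{g-\tau}=\Phi_g-\tau$, Fatou's lemma gives

$$\int P'\Big(\frac{\Phi_g}{f}\Big)\frac{dV}{f}\le\int\frac{d\nu}{2\sqrt g}<\infty. \tag{16}$$

Suppose that $g(a)=1$ for some $a$. For large $r$ and $\sin\theta\ge1/2$ we would have

$$\frac{\Phi_g}{f}\ge\frac1f-\frac{4a}{r^2}\ge1+\frac Mr .$$

The left side of Eq. (16) would then be at least a positive multiple of $\int^\infty r^{2-k}dr$. This diverges for $k\le3$. Hence $\max g<1$, and $\Phi_g$ is a profile.

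*Its distribution is $\nu$.* The convex function $\Phi_g$ is differentiable except at countably many $y$, which correspond to a set of zero volume. Elsewhere the supremum in Eq. (15) is attained at the single point $a(y)=-\Phi_g'(y)=\bar\jmath^{\,2}$. In the fluid, Eq. (5) then gives $\bar e^2=g(\bar\jmath^{\,2})$.

Let $\chi$ be continuous on $A$, and let $a_\tau$ attain the supremum for $g+\tau\chi$. Then

$$\tau\chi(a(y))\le\Phi_{g+\tau\chi}(y)-\Phi_g(y)\le\tau\chi(a_\tau).$$

By compactness and uniqueness, $a_\tau\to a(y)$ as $\tau\to0$. The difference quotients are therefore bounded and tend to $\chi(a(y))$. For small $|\tau|$ all the pressure integrands vanish outside one compact shell, so we may differentiate under the integral.

The condition $dI[g+\tau\chi]/d\tau=0$ at $\tau=0$, together with Eq. (6), reads

$$\int\frac{\chi}{2\sqrt g}\,d\nu=\int\chi(\bar\jmath^{\,2})\,\frac{\bar\sigma}{f}\,dV=\int\frac{\chi}{2\sqrt g}\,d\bar\nu .$$

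Since $\chi$ is arbitrary, $\bar\nu=\nu$. Combining this with Result 1 gives our main result.

**Result 2.** *Let $Q>M$, $K_0>0$ and $4/3\le\Gamma\le2$. For every finite rest mass and every bounded distribution of $j\ge0$ over that mass, there is exactly one state of least energy. This ground state is a bounded figure of equilibrium of the form (8), and it obeys the stability estimate (14).*

If $A$ is an interval, the ground state is regular. Indeed, a kink in $\Phi_g$ would make $\bar\jmath^{\,2}$ skip an open subinterval of the support of $\nu$.

The limit $\Gamma=4/3$ cannot be lowered. The non-rotating figures have $h^2=e_0^2/f$ with $e_0<1$, and their mass is less than its value at $e_0=1$. For $k>3$ that value is finite, because $n$ falls off as $r^{-k}$. Larger non-rotating masses then have no figure of equilibrium.

### Which equilibria are ground states

Let $Q^2\ge5M^2/4$. Consider a regular, connected, equatorially symmetric figure with $K=K_0$. Assume Rayleigh's criterion in its weak form: $j$ does not decrease outwards, that is, towards smaller $y$.

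Since $f/r^2$ is strictly decreasing, each cylinder meets the equator at a single radius $R(y)$. Each half of the cylinder is parametrized by $r\ge R$. By Eq. (7), $fh^2$ is constant along any segment of it lying in the fluid. A maximal such segment is therefore the whole interval on which $f$ is less than that constant.

This interval contains the point $r=\max(R,r_0)$, where $f$ is least, so there is only one segment in each half. By symmetry the two halves have the same constant. Thus $fh^2=\Phi(y)$ for a single function on an interval $(y_1,y_2)$, with $0<y_1<y_2\le\infty$. Rayleigh's criterion says that $\Phi$ is convex.

Let $F(y)=f(\max(R,r_0))$ be the minimum of $f$ on the cylinder. Then $\Phi>F$ on $(y_1,y_2)$. At a finite endpoint the minimizing point reaches the surface, so $\Phi=F$ there. Differentiating $y=f(R)/R^2$ and using Eq. (2), we find

$$F'(y)=-L^2(R)\quad(R\ge r_0),\qquad F'(y)=0\quad(R\le r_0). \tag{17}$$

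Since $L$ increases with $R$, and $R$ decreases with $y$, the function $F$ is convex.

Now extend $\Phi$ by its tangent lines at the endpoints. We have $\Phi'(y_1)\ge F'(y_1)$, and $\Phi'(y_2)\le F'(y_2)$ if $y_2$ is finite. Each extension therefore lies on or below a tangent to $F$, and hence on or below $F$. It adds no fluid.

Finally, $F=1-2M\sqrt y+O(y)$ as $y\to0$, so a straight line lying below $F$ has $\Phi(0)<1$. The extended $\Phi$ is thus a profile, and the figure has the form (8).

**Result 3.** *For $Q/M\ge\sqrt5/2$, every regular, connected, equatorially symmetric, isentropic figure of equilibrium obeying Rayleigh's criterion is a ground state. In particular, all tori with uniform angular momentum obey the stability estimate (14).*

The threshold is sharp. For $1<Q/M<\sqrt5/2$ there are closed equipotentials of uniform $l$ with two lobes (Krajewski and Kluźniak 2025). A torus filling only the outer lobe satisfies all the other hypotheses. Any profile describing it would lie on or above its own tangent line, and so would fill the inner lobe too. By Result 2, this torus is not a ground state.

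## Location relative to the zero-gravity sphere

For $r_0/2<r<r_0$ define the mirror radius $r^*>r_0$ by

$$\frac1r+\frac1{r^*}=\frac2{r_0}.$$

Equation (1) shows that $f(r^*)=f(r)$.

Take any $Q>M$ and any regular barotropic figure, whether stable or not. Let $(r,\theta)$ be a point of the fluid off the axis, with $r<r_0$. Let $s>r$ satisfy $f(s)\le f(r)$.

First follow the von Zeipel cylinder through this point,

$$\sin\theta'=\frac{r}{r'}\sqrt{\frac{f(r')}{f(r)}}\,\sin\theta\le\sin\theta,\qquad r\le r'\le s.$$

Along it $fh^2$ is constant and $f(r')\le f(r)$. The enthalpy never falls below its initial value, so the path cannot leave the fluid. Next return to the angle $\theta$ along the sphere of radius $s$. On this leg $y$ decreases, so by Eq. (7) $h$ does not decrease. We conclude that

$$p(s,\theta)\ge p(r,\theta). \tag{18}$$

If $r\le r_0/2$, then $f(r)\ge1$ and every $s>r$ qualifies, which contradicts boundedness. The limit $r>r_0/2$, familiar for bound test particles, therefore holds for the fluid too, and we may take $s=r^*$.

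For a ground state, regular or not, the comparison at $r^*$ follows directly from Eq. (8) and extends to the mass. The mirror point has the same $f$ and a smaller $y$. Hence $\bar h$, $\bar\sigma$, $\bar\jmath$ and $\bar e=G(\bar\jmath)$ are all at least as large there, and so is $dm/dV=2\bar\sigma\bar e/f$. The mirror map multiplies $dV$ by $(r^*/r)^4$, which gives

$$m(r>r_0)\ \ge\ \int_{r<r_0}\Big(\frac{r_0}{2r-r_0}\Big)^4dm. \tag{19}$$

The weight exceeds unity throughout $r_0/2<r<r_0$.

**Result 4.** *For any rotation law, a regular barotropic figure contains the mirror image of its part inside the zero-gravity sphere, at equal or higher pressure. Every ground state has more than half of its rest mass outside that sphere.*

The fraction one half cannot be raised. Equation (19) is an equality for non-rotating shells, and the weight tends to unity as $e_0^2\to f_0$. Tori with uniform $l_0\to0$ approach these shells.

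## Rigidly rotating configurations

Result 1 does not exclude non-axisymmetric instabilities, such as that of Papaloizou and Pringle (1984). More can be said for uniform angular velocity $\Omega>0$. Such a flow is free of shear and expansion, so it also feels no viscous stress.

Equation (7) now integrates to $h\alpha=\alpha_0=\text{constant}$ (Boyer 1965), where $\alpha^2=f-\Omega^2r^2\sin^2\theta$. With $x=r/r_0$ and $\omega=\Omega^2r_0^3/M$,

$$\alpha^2=f_0+\frac{M^2}{Q^2}\,U,\qquad U=\Big(1-\frac1x\Big)^2-\omega x^2\sin^2\theta. \tag{20}$$

A figure is a bounded component of a region $U<U_0$. In units of $r_0$, the equipotentials do not depend on $Q/M$.

A bounded component must contain a local minimum of $U$, which can only lie on the equator. There $\partial_xU=2x[(x-1)/x^4-\omega]$. A minimum exists exactly when $\omega<27/256$. In that case there are two roots, $1<x_c<4/3<x_s$. The first is the centre of the figure and the second is a saddle. At either root,

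$$U=\frac{(x-1)(x-2)}{x^2},\qquad \alpha^2=1-\frac{3M}{r}+\frac{2Q^2}{r^2}. \tag{21}$$

On each sphere $U$ decreases towards the equator. On the equator it falls until $x_c$, rises until $x_s$, and falls thereafter. Hence a bounded component exists exactly for $U_c<U_0\le U_s$. It is unique, and it is the whole region $U<U_0$ inside the sphere $x=x_s$. It meets the axis exactly when $U_0>0$, and $U_s>0$ exactly when $x_s>2$, that is, $\omega<1/16$. Table 1 lists the resulting figures.

| Rotation | Figures | Largest figure, $U_0=U_s$ |
|---|---|---|
| $0<\omega<1/16$ | tori ($U_0\le0$) and shells ($U_0>0$) | shell with an outer cusp |
| $1/16\le\omega<27/256$ | tori | torus with an outer cusp |
| $\omega\ge27/256$ | none | none |

*Table 1. All rigidly rotating figures. At $U_0=0$ the surface of the torus touches the axis at $r=r_0$.*

The motion must also be time-like, which requires $\alpha^2>0$ at $x_c$. By Eq. (21) this is automatic for $Q^2>9M^2/8$. For any $Q>M$ it holds at small $\omega$, where $x_c\to1$ and $\alpha^2\to f_0$. Cusps therefore occur at every charge. These cusps face outwards, unlike those through which uniform-$l$ tori accrete.

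To examine stability, restrict Eq. (10) to the ball $x<x_s$ and take $\bar h=\max(1,\alpha_0/\alpha)$. The identity holds for any function $G$, and its terms are non-negative whenever $G\le\hat e$. Since $\alpha^2/f+\Omega^2/y=1$, the Cauchy-Schwarz inequality gives

$$\hat e\ge\alpha\bar h+\Omega j\ge\alpha_0+\Omega j,$$

with equality in the equilibrium fluid. We may thus choose $G=\alpha_0+\Omega j$. Then $\mathcal D=\mathcal E-\Omega J-\alpha_0m+\text{constant}$, where $m$ is the total rest mass and $J$ the total angular momentum. These are conserved without any symmetry of the flow.

**Result 5.** *The rigidly rotating figures are those of Table 1 with $\alpha^2(x_c)>0$. With $G=\alpha_0+\Omega j$, they obey the estimate (14) for axisymmetric and non-axisymmetric perturbations alike, provided $K\ge K_0$ and the fluid remains inside the sphere $x=x_s$.*

## Conclusions

Around an RN naked singularity, the conserved quantities of an axisymmetric isentropic gas select one figure of equilibrium of least energy, and that figure is nonlinearly stable against axisymmetric perturbations. The known tori with uniform angular momentum, with all their lobes filled, are the case in which $\nu$ is concentrated at one value. For $Q/M\ge\sqrt5/2$, Rayleigh's local criterion already implies that a connected, symmetric figure is a global energy minimum. The earlier conclusion that some fluid lies outside the zero-gravity sphere becomes a pointwise pressure inequality for every rotation law, and a sharp mass bound for the ground states.

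Results 1 and 2 use only three properties of the smooth metric function: $\inf f>0$, the sets $f\le c<1$ are compact in $r>0$, and $f=1-2M/r+O(r^{-2})$ at infinity. They therefore hold for Kehagias-Sfetsos naked singularities as well. The first property fails for black holes.

The stability estimates apply to any flow obeying the stated conservation laws. We have not proved that such flows exist for all time. Self-gravity, magnetic fields and non-axisymmetric perturbations of differentially rotating tori are not covered.

## References

- Abramowicz, M., Jaroszyński, M. and Sikora, M. (1978), *Astron. Astrophys.* **63**, 221.
- Auchmuty, J. F. G. and Beals, R. (1971), *Arch. Rational Mech. Anal.* **43**, 255.
- Boyer, R. H. (1965), *Proc. Cambridge Philos. Soc.* **61**, 527.
- Čemeljić, M., Kluźniak, W., Mishra, R. and Wielgus, M. (2025), arXiv:2501.03178.
- Chen, G.-Q. G. and Yuan, D. (2026), arXiv:2611.11059.
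- Cullen, M. and Sedjro, M. (2014), *SIAM J. Math. Anal.* **46**, arXiv:1311.3521.
- Gangbo, W. (1994), *Arch. Rational Mech. Anal.* **128**, 381.
- Kluźniak, W. and Krajewski, T. (2024), *Phys. Rev. Lett.* **133**, 241401.
- Krajewski, T. and Kluźniak, W. (2025), arXiv:2510.10043.
- Kučáková, H., Slaný, P. and Stuchlík, Z. (2011), *J. Cosmol. Astropart. Phys.* **2011**(1), 033.
- Luo, T. and Smoller, J. (2009), *Arch. Rational Mech. Anal.* **191**, 447.
- Mishra, R. and Kluźniak, W. (2023), *Proceedings of RAGtime 23–25*, 151, arXiv:2312.01827.
- Mishra, R., Krajewski, T. and Kluźniak, W. (2024), *Phys. Rev. D* **110**, 124030.
- Papaloizou, J. C. B. and Pringle, J. E. (1984), *Mon. Not. R. Astron. Soc.* **208**, 721.
- Pugliese, D., Quevedo, H. and Ruffini, R. (2011), *Phys. Rev. D* **83**, 024021.
- Seguin, F. H. (1975), *Astrophys. J.* **197**, 745.
- Shutts, G. J., Booth, M. W. and Norbury, J. (1988), *J. Atmos. Sci.* **45**, 2609.
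- Stuchlík, Z., Pugliese, D., Schee, J. and Kučáková, H. (2015), *Eur. Phys. J. C* **75**, 451.
- Vieira, R. S. S. and Kluźniak, W. (2023), *Mon. Not. R. Astron. Soc.* **523**, 4615.
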